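\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sD}{\mathsf D}

\title[Instability of strong viscous shocks]{Sharp threshold for the long-wave instability of strong viscous shocks of the 3D Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the onset of transverse long-wave instability for strong planar shocks of the three-dimensional barotropic Navier--Stokes equations, for every convex pressure law vanishing at vacuum and every pair of constant viscosities. Let $R$ be the compression ratio and $M$ the downstream Mach number. The inviscid theory is undecided in the D'yakov--Kontorovich range $R-M^{-2}>1$. We prove that, as $R\to\infty$, the viscous transition takes place at the universal value $R-M^{-2}=4$. Consequently, a pressure law admits long-wave unstable shocks if and only if $p(\rho)/\rho$ decreases somewhere. The instability is nonlinear, and it occurs in the outflow problem at any sufficiently large distance from the boundary. The unstable eigenvalues persist for the heat-conducting van der Waals gas with large heat capacity, at every temperature below the Boyle temperature. The proofs rest on a closed formula, valid at all amplitudes, for the viscous correction to the neutral modes of the inviscid shock.
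\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the barotropic Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\dv(\rho\bu)=0,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p(\rho)=\mathcal L\bu:=\mu\Delta\bu+(\mu+\lambda)\nabla\dv\bu,
\end{cases}
\end{equation}
where the constants satisfy $\mu>0$ and $2\mu+3\lambda\ge0$. We put $\nu:=2\mu+\lambda$. The pressure is smooth on an interval $(0,\bar\rho)$, with $\bar\rho\le\infty$, and
\begin{equation}\label{convex}
p(0+)=0,\qquad p'>0,\qquad \frac{d^2}{dv^2}\,p(1/v)>0 .
\end{equation}
The outflow problem consists of \eqref{NS} on $\Omega_L:=\bbr_+\times(\bbr/L\mathbb Z)^2$, together with
\begin{equation}\label{outflow}
\bu|_{x_1=0}=\bu_-,\qquad (\rho,\bu)\to(\rho_+,\bu_+)\quad\text{as }x_1\to\infty,\qquad \bu_\pm=(u_\pm,0,0),\quad u_-<0 .
\end{equation}

Two densities $\rho_->\rho_+$ and a speed $\sigma$ determine a Lax 2-shock through the Rankine--Hugoniot relations
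\[
\rho_\pm(\sigma-u_\pm)=m:=\Big(\frac{p(\rho_-)-p(\rho_+)}{1/\rho_+-1/\rho_-}\Big)^{1/2}.
\]
It has a viscous profile $\tilde U=(\tilde\rho,\tilde\bu)(x_1-\sigma t)$, unique up to translation. When $0<\sigma<m/\rho_-$, this is an outgoing shock for \eqref{outflow}. With $M$ the Mach number of the downstream flow relative to the shock, we set
\begin{equation}\label{params}
R:=\frac{\rho_-}{\rho_+},\qquad r:=\frac1R,\qquad
\alpha:=\frac1{M^2}=(R-1)\frac{\rho_-p'(\rho_-)}{p(\rho_-)-p(\rho_+)}>1,\qquad D:=R-\alpha .
\end{equation}

All these profiles are stable in one dimension, and the weak ones are stable in three. Our question is what happens in three dimensions when the shock is not weak.

\subsection{Literature review}
The stability theory of barotropic viscous shocks goes back to Matsumura and Nishihara \cite{MN}. In one dimension, Vasseur and Yao \cite{VY} and He and Huang \cite{HH} removed the restriction on the amplitude by means of the effective velocity. In three dimensions, weak shocks were proved stable by Wang and Wang \cite{WW} on $\bbr\times\mathbb T^2$, by Kang, Kim and Lee \cite{KKL} for the outflow problem, and in the whole space in \cite{LLLY} and, with heat conduction, in \cite{HX}. For large shocks of an ideal gas, the computations of Humpherys, Lyng and Zumbrun \cite{HLZ} indicate stability.

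For the inviscid shock, the work of D'yakov \cite{Dy}, Kontorovich \cite{Ko} and Majda \cite{Ma} shows that uniform stability holds exactly when $D<1$. When $D\ge1$ there is no growing mode, but there are undamped waves along the front which radiate sound. Bates and Montgomery \cite{BM} found this neutral regime in the van der Waals gas.

Zumbrun and Serre \cite{ZS} showed that viscosity moves a neutral mode of wave number $k$ off the imaginary axis at order $k^2$. The sign of this correction is their \emph{refined stability condition}. General expressions for it were given in \cite{BSZ}, its relation to cellular instability was studied in \cite{Zu}, and a numerical approach was developed in \cite{ALL}. In the physics literature, Kulikovskii, Il'ichev, Chugainova and Shargatov \cite{KICS} found that the neutral modes of the shock structure they considered are damped. For specially designed equations of state, one-dimensional instabilities were studied in \cite{BFZ}. To our knowledge, none of these works locates the transition to transverse instability for the Navier--Stokes equations, or identifies the gases in which it occurs.

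\subsection{Main results}
Linearize \eqref{NS} about $\tilde U$ in the frame of the shock. We call $\tau$ an \emph{eigenvalue at wave number $k\in\bbr$} if there is a nonzero solution $e^{\tau t+\ii kx_2}U(x_1-\sigma t)$ with $U\in H^2(\bbr)$. It is \emph{unstable} if $\re\tau>0$. We measure $\tau$ and $k$ in the units $m^2/(\nu\rho_+)$ and $m/\nu$. The shock is \emph{long-wave stable} if it has no unstable eigenvalue for any sufficiently small $|k|$. It is \emph{long-wave unstable} if it has one for every sufficiently small $k\neq0$.

For $r\le V\le1$ define
\begin{equation}\label{PQh}
P(V):=(1-r)\frac{p(\rho_+/V)-p(\rho_+)}{p(\rho_-)-p(\rho_+)},\qquad
Q(V):=\frac{P(V)}{1-V},\qquad h(V):=\frac{1-r/V}{1-Q(V)} .
\end{equation}
By convexity, $Q$ decreases from $Q(r)=1$, and $h$ is smooth and positive on $[r,1]$. Put
\[
I_1:=\int_r^1h(V)\,dV,\qquad I_2:=\int_r^1\frac{h(r)-h(V)}{1-Q(V)}\,dV .
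\]
When $D\ge0$, put also
\[
q:=\sqrt{\frac D{\alpha-1}},\qquad s:=\sqrt{R+q^2}-q,\qquad \chi:=(\alpha-1)q-s,
\]
\begin{equation}\label{calB}
\mathcal C:=2I_2-(4q^2+qs-1)I_1,\qquad \mathcal B:=\chi\,\mathcal C+(1-r)(1+q^2)(s+q).
\end{equation}
None of these quantities depends on $\mu$ or $\lambda$. Our first theorem holds at every amplitude.

\begin{theorem}\label{thm1}
Assume \eqref{convex}.
\begin{enumerate}
\item If $D<1$, or if $D\ge1$ and $\mathcal B>0$, then the shock is long-wave stable.
\item If $D\ge1$ and $\mathcal B<0$, then the shock is long-wave unstable. For small $k>0$, its unstable eigenvalues are exactly $\tau(k)$ and $\overline{\tau(k)}$, where
\begin{equation}\label{branch}
\tau(k)=\ii\,rs\,k-\frac{rs\,\mathcal B}{2(1-r)(\alpha-1)q(s+q)}\,k^2+O(k^3).
\end{equation}
\end{enumerate}
\end{theorem}

The case $D<1$ is known in essence from \cite{Ma,ZS,HH}. The new content is the formula \eqref{branch}. For strong shocks, the pressure law drops out of the resulting criterion.

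\begin{theorem}\label{thm2}
Assume \eqref{convex}.
\begin{enumerate}
\item For every compact $\mathcal K\subset(0,\bar\rho)$ and every $\delta>0$ there is $R_0$, independent of $\mu$ and $\lambda$, such that a shock with $\rho_-\in\mathcal K$ and $R\ge R_0$ is
\[
\text{long-wave stable if }\ R-\frac1{M^2}\le4-\delta,\qquad
\text{long-wave unstable if }\ R-\frac1{M^2}\ge4+\delta .
\]
\item If $p(\rho)/\rho$ is nondecreasing on $(0,\bar\rho)$, then every shock is long-wave stable. Otherwise there are densities $\rho_-$ with $\rho_-p'(\rho_-)<p(\rho_-)$. For each of them, every shock with sufficiently small $\rho_+$ is long-wave unstable.
\end{enumerate}
\end{theorem}

The second alternative in (2) covers $p=\rho^\gamma$ for $0<\gamma<1$. It also covers every isotherm with a negative second virial coefficient, however small. For $p=\sqrt\rho$, we check in Section \ref{sec:example} that all shocks with $R\ge12$ are unstable.

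We turn to the nonlinear problem. By a strong solution on $[0,T]$ we mean a solution $U=(\rho,\bu)$ with $U-\tilde U\in C([0,T];H^2(\Omega_L))$ and $\partial_tU\in L^2(0,T;H^1(\Omega_L))$.

\begin{theorem}\label{thm3}
Let the shock be long-wave unstable, let $0<\sigma<m/\rho_-$, and let $L$ be sufficiently large. Then there is $\e_*>0$ with the following property. For every $n\in\mathbb N$, every $\e_0>0$ and every sufficiently large $\beta$, there are a time $T$ and smooth data $U_0$, equal to $(\rho_-,\bu_-)$ near $x_1=0$, such that
\[
\|U_0-\tilde U(\cdot-\beta)\|_{H^n(\Omega_L)}\le\e_0,
\]
while no strong solution of \eqref{NS}, \eqref{outflow} with these data satisfies
\begin{equation}\label{orbital}
\sup_{0\le t\le T}\ \inf_{X\in\bbr}\ \|U(t)-\tilde U(\cdot-X)\|_{L^\infty(\Omega_L)}\le\e_* .
\end{equation}
\end{theorem}

Thus, for general convex pressure laws, the weakness assumption in \cite{KKL} cannot be removed by a dynamical shift or by moving the shock away from the boundary.

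Finally, consider the van der Waals gas in reduced units, with temperature $\theta$:
\begin{equation}\label{vdW}
p(\rho,\theta)=\frac{8\theta\rho}{3-\rho}-3\rho^2,\qquad e=c_v\theta-3\rho .
\end{equation}
The Navier--Stokes--Fourier system consists of \eqref{NS} with this pressure and
\begin{equation}\label{heat}
c_v\rho(\partial_t\theta+\bu\cdot\nabla\theta)+\theta p_\theta\dv\bu=c_v\kappa\Delta\theta+\frac\mu2|\nabla\bu+\nabla\bu^T|^2+\lambda(\dv\bu)^2 .
\end{equation}
We write the conductivity as $c_v\kappa$, so that the Prandtl number tends to $\mu/\kappa$ as $c_v\to\infty$. The Boyle temperature is $27/8$.

\begin{theorem}\label{thm4}
Fix $\mu,\lambda$ as above, $\kappa>0$ and $0<\theta_+<27/8$. For all sufficiently large $c_v$, the system \eqref{NS}, \eqref{vdW}, \eqref{heat} has a planar viscous shock with upstream temperature $\theta_+$ which has an unstable eigenvalue at some $k\ne0$.
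\end{theorem}

\begin{remark}
All four theorems allow Stokes' relation $2\mu+3\lambda=0$. Long-wave stability says nothing about wave numbers of order one. In particular, we do not decide whether all large shocks are stable for $p=\rho^\gamma$ with $\gamma\ge1$.
\end{remark}

\subsection{Idea of proof}
The eigenvalue problem is an ODE system of order five. At zero frequency it is triangular. In a space of functions which decay upstream and may grow slowly downstream, it therefore has one normalized solution, analytic in the frequency. This solution is an eigenfunction exactly when it contains no sound wave arriving from downstream.

To read off the amplitude of that wave, we take the divergence of the momentum equation, as in Lighthill's acoustic analogy \cite{Li}. This removes the shear stress. At zeroth order the amplitude is the Lopatinski determinant, in accordance with \cite{ZS}. At first order it involves the unknown correction to the profile. At a neutral mode, however, this correction enters only through an exact derivative, with integrating factor $h$. What remains is the two integrals $I_1$ and $I_2$.

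For strong shocks with $D$ bounded, we then find
\[
\mathcal B=s\big(\sqrt D\,(2-\sqrt D)+o(1)\big),
\]
which explains the number $4$. Theorem \ref{thm3} follows from Grenier's construction of approximate solutions \cite{Gr} and a relative entropy estimate, in which the outflow boundary term has the good sign. Theorem \ref{thm4} is a regular perturbation of the isothermal case.

\section{Reformulation of the problem}

Set $x=(m/\nu)(\sigma t-x_1)$ and pass to the frame of the shock, so that the gas flows from $x=-\infty$ to $x=+\infty$. We take $\nu/m$, $m/\rho_+$ and $\rho_+$ as the units of length, velocity and density. Then $m=\nu=1$, the shear viscosity is $\bar\mu:=\mu/\nu$, and the pressure is $P$ up to a constant. The specific volume and the velocity of the profile are both equal to $V(x)$, where
\[
V'=-b,\qquad b:=1-V-P(V)=(1-V)(1-Q(V))>0,\qquad V(-\infty)=1,\quad V(+\infty)=r .
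\]
Let $a(x):=-P'(V(x))$. By \eqref{convex},
\[
b'=(1-a)b,\qquad a'>0,\qquad 0<a(-\infty)<1<a(+\infty)=\alpha .
\]
Hence $b$ is comparable to $e^{(1-a(-\infty))x}$ at $-\infty$, and $b$ and $V-r$ are comparable to $e^{-(\alpha-1)x}$ at $+\infty$. We regard $h=h(V)$ also as a function of $x$, and note that
\begin{equation}\label{hb}
hb=\frac{(1-V)(V-r)}V,\qquad (hb)'=\Big(1-\frac r{V^2}\Big)b,\qquad h(r)=\frac{R-1}{\alpha-1}.
\end{equation}
In particular $h(r)=1+q^2$ when $D\ge0$.

Let $v$, $u$, $w$ be the perturbations of the specific volume and of the first two velocity components. Write
\[
\sD:=\frac\tau V+\partial_x,\qquad j:=\frac{u-v}V,\qquad d:=u'+\ii kw,\qquad \omega:=w'-\ii ku .
\]
The eigenvalue problem is
\begin{equation}\label{lin}
\begin{cases}
\sD v-bj=d,\\
\sD u-bj=(d+av)'-\ii k\bar\mu\,\omega,\\
\sD w=\ii k(d+av)+\bar\mu\,\omega' .
\end{cases}
\end{equation}
The third velocity component solves $\sD w_3=\bar\mu(w_3''-k^2w_3)$. It vanishes when $\re\tau\ge0$, and we omit it. The first equation of \eqref{lin} is equivalent to
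\begin{equation}\label{mass}
Vj'=\tau v/V-\ii kw .
\end{equation}

For $k\neq0$ we introduce
\[
w=-\ii kz,\qquad \omega=-\ii k\zeta,\qquad g:=d+(a-1)v,\qquad f:=z-\bar\mu\zeta ,
\]
so that $\zeta=z'+u$. The map $(v,u,u',w,w')\mapsto(v,j,g,f,z)$ is bounded and has a bounded inverse. We scale by
\[
\tau=\e\Lambda,\qquad k=\e K,\qquad j=\e J,\qquad g=\e G,\qquad N:=\Lambda J-K^2f .
\]
Then \eqref{lin} becomes the following system for $W=(v,J,G,f,z)$:
\begin{equation}\label{sys}
\begin{cases}
v'=(1-a)v+\e\,(G+bJ-\Lambda v/V),\\
J'=\Lambda v/V^2-\e K^2z/V,\\
G'=2\Lambda v/V-2bJ+\e N,\\
f'=-v-\e\,(G+\Lambda z/V),\\
z'=(z-f)/\bar\mu-v-\e VJ .
\end{cases}
\end{equation}
Indeed, the first two lines are $\eqref{lin}_1$ and \eqref{mass}. The third is $\eqref{lin}_2$, after we insert $u=v+Vj$ and use \eqref{mass}. The fourth is $\eqref{lin}_3$, and the fifth is $\zeta=z'+u$. The second and fourth lines give Lighthill's equation
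\begin{equation}\label{light}
N'=(K^2+\Lambda^2/V^2)\,v+\e K^2G .
\end{equation}
The coefficients of \eqref{sys} are real polynomials in $\Lambda$, so eigenvalues occur in conjugate pairs. They depend on $k$ only through $k^2$.

\section{Preliminaries}

\subsection{The limiting systems}
Write \eqref{lin} as a first order system for $(v,u,u',w,w')$, with operator
\[
T(\tau,k)=\partial_x-\mathbb A(x;\tau,k):\ H^1(\bbr)\to L^2(\bbr).
\]
We use Palmer's theorem \cite{Pa}: if the limits $\mathbb A(\pm\infty)$ have no imaginary eigenvalues and the same number of eigenvalues with positive real part, then $T$ is Fredholm of index zero. At an end state $(V,a)$, the eigenvalues $\varkappa$ of $\mathbb A$ are the roots of the shear and acoustic relations
\begin{equation}\label{roots}
\tau/V+\varkappa=\bar\mu(\varkappa^2-k^2),\qquad
(\tau/V+\varkappa)^2=(\varkappa^2-k^2)(a+\tau/V+\varkappa).
\end{equation}

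\begin{lemma}\label{lem:roots}
Let $\re\tau\ge0$, $\tau\ne0$ and $k\in\bbr$. At either end state, each equation in \eqref{roots} has no imaginary root and exactly one root with positive real part. Hence $T(\tau,k)$ is invertible unless $\tau$ is an eigenvalue.
\end{lemma}

\begin{proof}
Suppose that $\varkappa$ is an imaginary root. Then $\ell:=k^2-\varkappa^2\ge0$, and $y:=\tau/V+\varkappa$ has $\re y\ge0$ and solves $y+\bar\mu\ell=0$ or $y^2+\ell y+\ell a=0$. This forces $\ell=y=0$, so $\tau=0$.

The numbers of roots are therefore constant, and we count them at $k=0$ for small $\tau>0$. To leading order, the shear roots are $1/\bar\mu$ and $-\tau/V$. The acoustic roots are $1-a$ and $-\tau/(V(1\pm\sqrt a))$. Exactly one root in each group is positive.
\end{proof}

\subsection{Bounds on the eigenvalues}
Part (3) of the next lemma is the linear form of the estimate in \cite{VY,HH}.

\begin{lemma}\label{lem:bounds}
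For a fixed shock, the following hold.
\begin{enumerate}
\item The real parts of the eigenvalues are bounded above, uniformly in $k$.
\item The unstable eigenvalues with $|k|\le1$ form a bounded set.
\item At $k=0$ there is no eigenvalue with $\re\tau\ge0$ and $\tau\ne0$.
\item If $\tau_n$ is an unstable eigenvalue at $k_n$ and $k_n\to0$, then $\tau_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=(v,u,w)$ be an eigenfunction with $\re\tau\ge0$. By the equations, $U\in H^\infty(\bbr)$. We write $\|\cdot\|$ for the $L^2$ norm. Testing \eqref{lin} with $(a\bar v,\bar u,\bar w)$ gives
\begin{equation}\label{L2}
\re\tau\,\|U\|^2+\|(u,w)'\|^2+k^2\|(u,w)\|^2\le C\|U\|^2 ,
\end{equation}
which proves (1).

Next, differentiate $\eqref{lin}_1$, subtract $\eqref{lin}_2$ and use \eqref{mass}. For $|k|\le1$ this gives
\[
|(\sD+a)(v'-u)|\le C(|U|+|w'|),
\]
with $C$ independent of $\tau$. Since $\inf a>0$, testing with $\overline{v'-u}$ and using \eqref{L2} yields $\|U'\|\le C\|U\|$. Testing \eqref{lin} with $V\bar U$ now gives $|\tau|\|U\|^2\le C\|U\|_{H^1}^2\le C\|U\|^2$. This proves (2).

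Let $k=0$. Then $w=0$. Put $y:=u-v$ and $E:=y+(1-a)v-v'$. The difference of the first two equations in \eqref{lin} is
\[
\sD y+E'=y'' .
\]
By \eqref{mass}, $Vy'=\tau v-by$. Differentiating this identity gives $y''=\frac\tau V(y-E)+(1-a)y'$, and so
\[
\sD E+ay'=0 .
\]
Testing the last two displayed equations with $\bar y$ and $\bar E/a$, we get
\[
\re\tau\int\frac1V\Big(|y|^2+\frac{|E|^2}a\Big)dx+\int|y'|^2dx+\int\frac{a'}{2a^2}|E|^2dx=0 .
\]
Thus $y=0$, and then $\tau v=0$. This proves (3).

By (3) and Lemma \ref{lem:roots}, $T(\tau,0)$ is invertible for $\re\tau\ge0$, $\tau\neq0$. Invertibility is an open condition, so (4) follows from (2).
\end{proof}

\section{Main proposition for the proof of Theorem \ref{thm1}}

In this section $(\Lambda,K,\xi)$ ranges over a fixed bounded subset of $\mathbb C^3$, and $|\e|$ is small.

\subsection{Construction of the long-wave solution}
Fix $\eta$ with $0<2\eta<\min\{1-a(-\infty),\,\alpha-1,\,1/\bar\mu\}$. Let $\mathcal X$ be the Banach space of continuous functions on $\bbr$ with norm $\sup_x e^{-\eta x}|W(x)|$.

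\begin{lemma}\label{lem:W}
System \eqref{sys} has a unique solution $W\in\mathcal X$ with $v(0)=-b(0)$, and every solution in $\mathcal X$ is a multiple of it. It depends analytically on $(\e,\Lambda,K)$. At $\e=0$ it is given by
\begin{equation}\label{W0}
\begin{gathered}
v_0=-b,\qquad J_0=-\Lambda\frac{1-V}V,\qquad G_0=-2\Lambda(1-V),\qquad f_0=z_0=1-V,\\
N_0=-(1-V)\Big(K^2+\frac{\Lambda^2}V\Big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $\eta$, the operators
\[
\varphi\mapsto b(x)\int_0^x\frac\varphi b\,dx',\qquad
\varphi\mapsto\int_{-\infty}^x\varphi\,dx',\qquad
\varphi\mapsto-\int_x^\infty e^{(x-x')/\bar\mu}\varphi(x')\,dx'
\]
are bounded on $\mathcal X$. Moreover $b\in\mathcal X$, while $1\notin\mathcal X$ and $e^{x/\bar\mu}\notin\mathcal X$. At $\e=0$, given $v(0)$ and a forcing term in $\mathcal X$, we can therefore solve uniquely and boundedly for $v$, $J$, $G$, $f$, $z$, in this order. The terms of \eqref{sys} multiplied by $\e$ define a bounded operator on $\mathcal X$, so a Neumann series gives the first assertions. Formula \eqref{W0} is checked by substitution.
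\end{proof}

\subsection{The amplitude of the incoming sound wave}
For this solution, define
\[
\Phi:=N+\xi G+(\xi^2-K^2)v,\qquad
F:=\Big(\frac\Lambda V+\xi\Big)^2-(\xi^2-K^2)\Big(a+\e\Big(\frac\Lambda V+\xi\Big)\Big).
\]
By \eqref{sys} and \eqref{light},
\begin{equation}\label{Phi}
\Phi'-\e\xi\Phi=Fv+\big(\e(\xi^2-K^2)-2\xi\big)bJ .
\end{equation}
With $S:=R\Lambda$, the limit of $F$ at $+\infty$ is
\[
F_\infty=(S+\xi)^2-(\xi^2-K^2)\big(\alpha+\e(S+\xi)\big).
\]
For $\e\neq0$, the equation $F_\infty=0$ says that $\e\xi$ is a downstream acoustic root in \eqref{roots}. Set
\[
\mathcal E:=\Phi(0)+\int_0^\infty e^{-\e\xi x}\Big[(F-F_\infty)v+\big(\e(\xi^2-K^2)-2\xi\big)bJ\Big]dx .
\]
The bracket is $O(e^{-\eta x})$, so $\mathcal E$ is analytic in $(\e,\Lambda,K,\xi)$. By \eqref{Phi},
\begin{equation}\label{Elim}
\mathcal E=\lim_{x\to\infty}e^{-\e\xi x}\Phi(x)\qquad\text{uniformly on the set }\{F_\infty=0\}.
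\end{equation}

\begin{proposition}\label{prop}
Let $\e>0$ be small, $\re\Lambda>0$ and $K>0$. Let $\xi$ be the root of $F_\infty=0$ with positive real part. Then $\xi$ is bounded uniformly in $\e$, and $\e\Lambda$ is an eigenvalue at wave number $\e K$ if and only if $\mathcal E=0$.
\end{proposition}

\begin{proof}
At $\tau=k=0$ the downstream acoustic roots are $1-\alpha,0,0$. Hence $\e\xi=o(1)$. The equation $F_\infty=0$ then gives $(\alpha-1+o(1))\xi^2=O(1+|\xi|)$, so $\xi$ is bounded.

Suppose that there is an eigenfunction. The two upstream roots with positive real part are close to $1/\bar\mu$ and $1-a(-\infty)$. So the eigenfunction is $O(e^{\eta x})$ at $-\infty$ and belongs to $\mathcal X$. By Lemma \ref{lem:W} it is a nonzero multiple of $W$. Thus $\Phi$ is bounded, and \eqref{Elim} gives $\mathcal E=0$.

Conversely, suppose that $\mathcal E=0$. For $x\ge0$ we have $W'=\mathbb A_\infty W+O(e^{-\eta x})$, where $\mathbb A_\infty$ is the limiting matrix of \eqref{sys}. The component of $W$ in the stable subspace of $\mathbb A_\infty$ decays exponentially. By Lemma \ref{lem:roots} two components remain, each of the form $ce^{\varkappa x}+O(e^{-\eta x})$ with $\re\varkappa>0$. For the shear root, $\re\varkappa>\eta$, so $c=0$ because $W\in\mathcal X$. For the acoustic root $\varkappa=\e\xi$, the component is $\Phi$ by \eqref{Phi}, and $c=\mathcal E=0$. Hence $W$ decays exponentially at both ends.
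\end{proof}

\section{Zeroth order analysis}

At $\e=0$, formulas \eqref{W0} and \eqref{Elim} give
\begin{equation}\label{lop}
\mathcal E=-r(1-r)\big(S^2+2S\xi+RK^2\big)\qquad\text{on }\{F_\infty=0\}.
\end{equation}
We also record that, for $D\ge0$,
\begin{equation}\label{sq}
s(s+2q)=R,\qquad \operatorname{sgn}\chi=\operatorname{sgn}(D-1).
\end{equation}
The second identity holds because $y(y+2q)$ increases for $y\ge0$, and its value at $y=(\alpha-1)q$ is $(\alpha+1)D=R+\alpha(D-1)$.

\begin{lemma}\label{lem:sheet}
Let $K=1$. Suppose that $F_\infty=0$ at $(\e,S,\xi)=(0,\ii s',\ii q')$, where $s',q'$ are real, $s'+q'>0$ and $\chi':=(\alpha-1)q'-s'\ne0$. Then this root continues analytically to a function $\xi(\e,S)$. For nearby parameters with $\e\ge0$ and $\re S>0$, the sign of $\re\xi$ is the sign of $\chi'$.
\end{lemma}

\begin{proof}
At the given point, $\partial_\xi F_\infty=-2\ii\chi'$ and $\partial_SF_\infty=2\ii(s'+q')$. So the root is simple and $\partial_S\xi=(s'+q')/\chi'$. This gives the sign when $\e=0$ and $S-\ii s'$ is small and positive. If $\re S>0$, no root is imaginary. For $\e>0$ this is Lemma \ref{lem:roots}, and for $\e=0$ it follows from $(S+\xi)^2=\alpha(\xi^2-1)$. We conclude by connectedness.
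\end{proof}

\begin{lemma}\label{lem:limit}
Let $\tau_n$ be unstable eigenvalues at $k_n\downarrow0$, with $\operatorname{Im}\tau_n\ge0$. Then $D\ge1$. Moreover, in the scaling $\e=k_n$, $K=1$, we have $(S_n,\xi_n)\to(\ii s,\ii q)$.
\end{lemma}

\begin{proof}
Take first $\e=|\tau_n|+k_n$, which tends to zero by Lemma \ref{lem:bounds}. Consider any limit point $(\Lambda,K,\xi)$. It satisfies $|\Lambda|+K=1$, $\re S\ge0$ and $\re\xi\ge0$. By Proposition \ref{prop} and \eqref{lop},
\[
(\alpha-1)\xi^2-2S\xi-S^2=\alpha K^2,\qquad S^2+2S\xi=-RK^2 .
\]
Adding these equations gives $(\alpha-1)\xi^2=-DK^2$. If $K=0$, then $\xi=S=0$, which is impossible. We may therefore change to the scaling $\e=k_n$, $K=1$.

Now $2\xi=-S-R/S$, so both $S$ and $\xi$ are imaginary. Hence $D\ge0$, $\xi=\ii q'$ with $q'=\pm q$, and $S=\ii s'$ with $s'>0$ and $s'(s'+2q')=R$. In particular $s'+q'>0$. Since $\re\xi_n>0$, Lemma \ref{lem:sheet} shows that $(\alpha-1)q'\ge s'$. Thus $q'=q$, $s'=s$ and $\chi\ge0$. By \eqref{sq}, $D\ge1$.
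\end{proof}

This proves Theorem \ref{thm1} when $D<1$.

\section{First order analysis}

From now on $D\ge1$ and $K=1$. We work near the point
\begin{equation}\label{base}
\e=0,\qquad \Lambda=\ii rs,\qquad \xi=\ii q .
\end{equation}
At this point $F_\infty=0$ and $1+R\Lambda^2+2\Lambda\xi=0$.

\subsection{The viscous correction}
A subscript $1$ on an unknown denotes its derivative in $\e$ at \eqref{base}, with $\Lambda$ and $\xi$ held fixed. These derivatives belong to $\mathcal X$.

\begin{lemma}\label{lem:first}
We have $\displaystyle\lim_{x\to\infty}\Phi_1(x)=-\ii rs\,\mathcal C$.
\end{lemma}

\begin{proof}
Differentiating \eqref{sys} and \eqref{light} in $\e$ and inserting \eqref{W0}, we obtain
\begin{align*}
v_1'&=(1-a)v_1-\Lambda\big(2(1-V)-b\big), &
J_1'&=\frac{\Lambda v_1}{V^2}-\frac{1-V}V,\\
(G_1-2VJ_1)'&=(1-V)\Big(1-\frac{\Lambda^2}V\Big), &
N_1'&=\Big(1+\frac{\Lambda^2}{V^2}\Big)v_1-2\Lambda(1-V).
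\end{align*}
Writing $hv_1=(hb)(v_1/b)$ and using \eqref{hb}, we also have
\[
(hv_1)'=\Big(1-\frac r{V^2}\Big)v_1-\Lambda h\big(2(1-V)-b\big).
\]
Consider
\[
Z:=N_1+\xi\big(G_1-2(V-r)J_1\big)-hv_1 .
\]
It vanishes at $-\infty$. Since $h(r)=1-\xi^2$, we have $Z-\Phi_1=O(e^{-\eta x})$ at $+\infty$. The coefficient of $v_1$ in $Z'$ is
\[
\frac r{V^2}\big(1+R\Lambda^2+2\Lambda\xi\big)=0 .
\]
Therefore
\[
Z'=2\Lambda(1-V)(h-1)-\Lambda hb+\xi(1-V)\Big(1-\frac{\Lambda^2+2r}V\Big).
\]
By \eqref{hb}, $(1-V)/V=R(1-V)-Rhb$. Using $1+R\Lambda^2=-2\Lambda\xi$ again, we get
\[
Z'=-2\Lambda(1-V)\big(h(r)-h\big)+\big[\xi(2+R\Lambda^2)-\Lambda\big]hb .
\]
By \eqref{sq}, $\xi/\Lambda=qR/s=q(s+2q)$. Hence
\[
\xi(2+R\Lambda^2)=\xi-2\Lambda\xi^2=\Lambda(qs+4q^2).
\]
Finally, $dV=-b\,dx$ gives $\int hb\,dx=I_1$ and $\int(1-V)(h(r)-h)\,dx=I_2$. Integrating $Z'$ over $\bbr$, we find $Z(+\infty)=-\Lambda\mathcal C$.
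\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
At the point \eqref{base},
\begin{equation}\label{dF}
dF_\infty=2\ii\Big[(s+q)\,dS-\chi\,d\xi+\tfrac12(1+q^2)(s+q)\,d\e\Big].
\end{equation}
So $\{F_\infty=0\}$ is locally an analytic surface, parametrized by $(\e,\xi)$. On this surface the limit \eqref{Elim} is a uniform limit of analytic functions, and it may be differentiated. At \eqref{base}, $\Phi$ decays exponentially as $x\to\infty$, so the derivative of the factor $e^{-\e\xi x}$ contributes nothing. By \eqref{W0} and Lemma \ref{lem:first}, we have on the tangent plane
\begin{equation}\label{dE}
d\mathcal E=-2\ii r(1-r)\big[(s+q)\,dS+s\,d\xi\big]-\ii rs\,\mathcal C\,d\e .
\end{equation}
The determinant of \eqref{dF}--\eqref{dE} with respect to $(dS,d\xi)$ is a nonzero multiple of $s+\chi=(\alpha-1)q>0$. By the implicit function theorem, the solutions of $F_\infty=\mathcal E=0$ near \eqref{base} form one analytic curve $(S(\e),\xi(\e))$. Eliminating $d\xi$ gives
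\[
(s+q)(s+\chi)\,S'(0)=-\frac{s\,\mathcal B}{2(1-r)} .
\]
Thus $\tau(k):=rkS(k)$ has the expansion \eqref{branch}.

By Lemma \ref{lem:limit} and Proposition \ref{prop}, for small $k>0$ every unstable eigenvalue equals $\tau(k)$ or $\overline{\tau(k)}$. If $\mathcal B>0$, then $\re\tau(k)<0$, so there is none.

If $\mathcal B<0$, then $\chi\ne0$ by \eqref{calB}, and hence $\chi>0$ by \eqref{sq}. Since $\re S(k)>0$, Lemma \ref{lem:sheet} gives $\re\xi(k)>0$. Proposition \ref{prop} then shows that $\tau(k)$ is an unstable eigenvalue. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{The strong shock limit}
Consider a sequence of shocks with $R\to\infty$, $\rho_-\to\rho_*\in(0,\bar\rho)$ and $D\ge1$. By \eqref{params} and $p(0+)=0$,
\begin{equation}\label{alphaR}
\frac\alpha R\to\frac{\rho_*p'(\rho_*)}{p(\rho_*)}>0 .
\end{equation}
Hence $q$ is bounded and $s/\sqrt R\to1$.

\begin{lemma}\label{lem:I}
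Along this sequence, $I_1\to1$ and $I_2-q^2\to0$.
\end{lemma}

\begin{proof}
We first show that both integrands are uniformly bounded. For $V\ge2r$, this follows from
\[
Q(V)\le Q(2r)\to\frac{p(\rho_*/2)}{p(\rho_*)}<1 .
\]
For $V=ry$ with $1\le y\le2$, the function $1-Q(ry)$ vanishes at $y=1$ and converges in $C^2([1,2])$ to $1-p(\rho_*/y)/p(\rho_*)$. The limit has a positive derivative. So $(1-Q(ry))/(y-1)$ is bounded in $C^1([1,2])$ and bounded away from zero. It follows that $h(ry)$ is bounded in $C^1([1,2])$, and that $(h(r)-h)/(1-Q)$ is bounded.

For each fixed $V\in(0,1)$ we have $Q(V)\to0$ and $h(V)\to1$. Since $h(r)=1+q^2$, the lemma follows by dominated convergence.
\end{proof}

Suppose that $D\to D_*<\infty$. Then $\alpha/R\to1$ and $q\to0$, while
\[
qs\to\sqrt{D_*},\qquad \frac\chi s\to\sqrt{D_*}-1 .
\]
By Lemma \ref{lem:I}, $\mathcal C\to1-\sqrt{D_*}$. Therefore
\[
\frac{\mathcal B}s\to1-\big(\sqrt{D_*}-1\big)^2=\sqrt{D_*}\,\big(2-\sqrt{D_*}\big).
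\]
This is positive for $1\le D_*<4$ and negative for $D_*>4$.

Suppose instead that $D\to\infty$. Then $qs\to\infty$, because $q^2R\ge D$. Also $\chi/s=\sqrt{D(\alpha-1)}/s-1\to\infty$ by \eqref{alphaR}. Hence $\mathcal C\to-\infty$ and $\mathcal B/s\to-\infty$.

Every sequence with $\rho_-\in\mathcal K$, $D\ge1$ and $R\to\infty$ has a subsequence of one of these two types. So for large $R$ we have $\mathcal B>0$ when $1\le D\le4-\delta$, and $\mathcal B<0$ when $D\ge4+\delta$. Part (1) now follows from Theorem \ref{thm1}.

For part (2), if $p/\rho$ is nondecreasing, then $\rho_-p'(\rho_-)\ge p(\rho_-)>p(\rho_-)-p(\rho_+)$. By \eqref{params}, every shock has $D<1$. If instead $\rho_-p'(\rho_-)<p(\rho_-)$, then $D/R$ has a positive limit as $\rho_+\to0$, and part (1) applies. \qed

\subsection{An explicit example}\label{sec:example}
Let $p=\sqrt\rho$, and write $y=\sqrt V$ and $c=\sqrt r$. Then
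\[
Q=\frac{c(1+c)}{y(1+y)},\qquad h=1+\frac c{y(y+1+c)},\qquad q^2=\frac1{1+2c},\qquad s=\frac qc,\qquad \chi=\frac{q(1+c)(1-2c)}{2c^2}.
\]
Thus $D>1$ exactly when $R>4$. Moreover $h\ge1$ and
\[
\frac{h(r)-h}{1-Q}=q^2\,\frac{(y+1)(y+1+2c)}{(y+1+c)^2}\le q^2 .
\]
So $I_1\ge1-r$ and $I_2\le(1-r)q^2$. Since $4q^2+qs-1=q^2(3+1/c-2c)>0$, we obtain for $R>4$
\[
\mathcal B\le(1-r)\chi q^2\Big[2c-1-\frac1c+\frac{4c(1+c)}{1-2c}\Big].
\]
The bracket increases with $c$ and is negative at $c=0.29>1/\sqrt{12}$. Hence every shock with $R\ge12$ is long-wave unstable.

\section{Proof of Theorem \ref{thm3}}

We return to the original variables and units. For large $L$ there is an unstable eigenvalue at $k=2\pi/L$. Let $\gamma_*>0$ be the supremum of the real parts of the eigenvalues with $k\in(2\pi/L)\mathbb Z$. It is finite by Lemma \ref{lem:bounds}(1). Choose such an eigenvalue $\tau$ with $2\re\tau>\gamma_*$, and let $U_{10}$ be an eigenfunction. Its wave number $k$ is nonzero by Lemma \ref{lem:bounds}(3).

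\subsection{Construction of an approximate solution}
We follow the scheme of \cite{Gr}. Let $A(t):=\e_1e^{\tau t}$ with $\e_1>0$, and let $n_*$ be an integer to be fixed below. Set
\[
U^\sharp:=\tilde U(x_1-\sigma t)+\sum_{1\le l+l'\le n_*}A^l\bar A^{l'}e^{\ii(l-l')kx_2}\,U_{ll'}(x_1-\sigma t),\qquad U_{l'l}=\overline{U_{ll'}} .
\]
Insert this in \eqref{NS} and collect powers of $A$ and $\bar A$. For $l+l'\ge2$, the function $U_{ll'}$ must solve the linearized system with parameters $(l\tau+l'\bar\tau,(l-l')k)$. The forcing is a sum of products of earlier terms and their derivatives, with smooth bounded coefficients. Since $\re(l\tau+l'\bar\tau)>\gamma_*$, Lemma \ref{lem:roots} gives by induction a unique solution $U_{ll'}\in H^\infty(\bbr)$. It does not depend on $\e_1$. For small $|A|$, the function $U^\sharp$ solves \eqref{NS} up to an error $O(|A|^{n_*+1})$ in $L^2$.

Given small numbers $\e_1<\delta_*$, define $T$ by $|A(T)|=\delta_*$. Take a smooth function $\varphi:\bbr\to[0,1]$ equal to $0$ for $x_1\le1$ and to $1$ for $x_1\ge2$. With $U_-=(\rho_-,\bu_-)$, put
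\[
U^a=(\rho^a,\bu^a):=U_-+\varphi(x_1)\big(U^\sharp(t,x_1-\beta,x_2)-U_-\big),\qquad U_0:=U^a(0).
\]
Then $U^a$ satisfies \eqref{outflow} and
\[
\partial_t\rho^a+\dv(\rho^a\bu^a)=\mathcal R_0,\qquad
\rho^a(\partial_t\bu^a+\bu^a\cdot\nabla\bu^a)+\nabla p(\rho^a)-\mathcal L\bu^a=\mathcal R_1,
\]
where
\[
\|(\mathcal R_0,\mathcal R_1)(t)\|_{L^2(\Omega_L)}\le C_{n_*}|A(t)|^{n_*+1}+o(1),\qquad 0\le t\le T .
\]
Here and below, $o(1)$ tends to zero as $\beta\to\infty$, with the other parameters fixed.

\subsection{Relative entropy estimate}
Suppose that a strong solution $U$ with data $U_0$ satisfies \eqref{orbital}. If $\e_*$ is small, and $\delta_*$ is small depending on $n_*$, then $\rho$ and $\rho^a$ stay in a compact subinterval of $(0,\bar\rho)$ and $\bu^a$ is bounded in $W^{2,\infty}$. The interval and the bound are independent of $n_*$.

Let $\psi:=\bu-\bu^a$ and $\Pi''(\rho):=p'(\rho)/\rho$. Write
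\[
\Pi(\rho|\rho^a):=\Pi(\rho)-\Pi(\rho^a)-\Pi'(\rho^a)(\rho-\rho^a),
\]
and define $p(\rho|\rho^a)$ in the same way. The functional
\[
\mathcal H:=\int_{\Omega_L}\Big(\frac12\rho|\psi|^2+\Pi(\rho|\rho^a)\Big)dx
\]
is comparable to $\|U-U^a\|_{L^2}^2$. Since $\psi=0$ on the boundary, the usual relative entropy computation (see, e.g., \cite{FJN}) gives
\begin{align*}
&\frac{d\mathcal H}{dt}+\int_{\Omega_L}\big(\mu|\nabla\psi|^2+(\mu+\lambda)|\dv\psi|^2\big)dx+|u_-|\int_{x_1=0}\Pi(\rho|\rho^a)\,dx_2dx_3\\
&\qquad=-\int_{\Omega_L}\Big(\rho\,\psi\cdot\nabla\bu^a\cdot\psi+p(\rho|\rho^a)\dv\bu^a+\frac{\rho-\rho^a}{\rho^a}\,\psi\cdot\mathcal L\bu^a\Big)dx\\
&\qquad\quad-\int_{\Omega_L}\Big(\frac\rho{\rho^a}\,\psi\cdot\mathcal R_1+\Pi''(\rho^a)(\rho-\rho^a)\mathcal R_0\Big)dx .
\end{align*}
Hence $\mathcal H'\le C_*\mathcal H+C_{n_*}|A|^{2n_*+2}+o(1)$, where $C_*$ is independent of $n_*$. Fix $n_*\ge1$ with $(2n_*+2)\re\tau>C_*$. Since $\mathcal H(0)=0$, Gronwall's inequality gives
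\[
\|(U-U^a)(T)\|_{L^2}\le C\delta_*^{\,n_*+1}+o(1),
\]
with $C$ independent of $\e_1$ and $\delta_*$.

\subsection{Conclusion}
Fix a bounded interval on which $U_{10}\not\equiv0$, and translate it by $\sigma T+\beta$. On this interval, the Fourier coefficient of $e^{\ii kx_2}$ in $U(T)$ has $L^2$ norm at least $c\delta_*-C\delta_*^2-o(1)$. For a function of $x_1$ alone, this coefficient vanishes. So for $\delta_*$ small and $\beta$ large,
\[
\inf_X\|U(T)-\tilde U(\cdot-X)\|_{L^\infty}\ge c'\delta_*,
\]
where $c'>0$ is independent of $\e_1$ and $\beta$. Fix such a $\delta_*$, and then take $\e_*<c'\delta_*$. This contradicts \eqref{orbital}.

Finally, $\|U_0-\tilde U(\cdot-\beta)\|_{H^n}\le C_n\e_1+o(1)$. This is at most $\e_0$ if we first take $\e_1$ small and then $\beta$ large. \qed

\section{Proof of Theorem \ref{thm4}}

The isotherm $p(\cdot,\theta_+)$ satisfies
\[
\frac{d^2}{dv^2}p(1/v,\theta_+)=\frac{144\,\theta_+}{(3v-1)^3}-\frac{18}{v^4},\qquad
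\frac d{d\rho}\Big(\frac p\rho\Big)\Big|_{\rho=0}=\frac{8\theta_+}9-3<0 .
\]
So \eqref{convex} holds on some interval $(0,\bar\rho)$, and on all of $(0,3)$ if $\theta_+>2187/2048$. By Theorem \ref{thm2}(2), there is an isothermal shock with an unstable eigenvalue $\tau_0$ at some $k\ne0$. We fix its upstream volume $v_+=1/\rho_+$, its mass flux $m$, and this $k$.

\medskip\noindent$\bullet$ \textbf{Persistence of the profile.}
In the variable $\sigma t-x_1$, the profile equations of the full system are
\begin{align*}
\nu m\,v'&=m^2(v-v_+)+p(1/v,\theta)-p_+,\\
\kappa\,\theta'&=m(\theta-\theta_+)+\frac m{c_v}\Big[\frac3{v_+}-\frac3v+p_+(v-v_+)-\frac{m^2}2(v-v_+)^2\Big],
\end{align*}
where $p_+=p(\rho_+,\theta_+)$. This system is smooth in $1/c_v$. At $1/c_v=0$, the upstream state is a hyperbolic source and the downstream state is a hyperbolic saddle. The isothermal profile is a branch of the stable manifold of the saddle, and it issues from the source. Such a connection persists under small perturbations. After a translation, the profiles for large $c_v$ converge to the isothermal one, uniformly on $\bbr$ together with their derivatives.

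\medskip\noindent$\bullet$ \textbf{Persistence of the eigenvalue.}
Divide \eqref{heat} by $c_v$ and linearize the full system. Let $\vartheta$ be the temperature perturbation. We obtain a first order operator $T_{c_v}(\tau):H^1\to L^2$ acting on $(v,u,u',w,w',\vartheta,\vartheta')$. It is analytic in $\tau$. As $c_v\to\infty$, it converges in norm to an operator $T_\infty(\tau)$, locally uniformly in $\tau$.

The limit is block triangular. One diagonal block is the isothermal operator $T(\tau,k)$, written in the original units. The other corresponds to
\[
\vartheta\mapsto\tau\tilde\rho\,\vartheta+m\vartheta'-\kappa(\vartheta''-k^2\vartheta),
\]
which is invertible for $\re\tau>0$ by the Lax--Milgram lemma. By Lemmas \ref{lem:roots} and \ref{lem:bounds}(1), $T_\infty(\tau)$ is Fredholm of index zero for $\re\tau>0$, and invertible for large real $\tau$. By the analytic Fredholm theorem, it is invertible on the boundary of a small closed disc in $\{\re\tau>0\}$ centered at $\tau_0$.

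For large $c_v$, the operators $T_{c_v}(\tau)$ are Fredholm of index zero on this disc, and their inverses are uniformly bounded on its boundary. Suppose that they were invertible on the whole disc along a sequence $c_v\to\infty$. The maximum principle would then bound $T_{c_v}(\tau_0)^{-1}$ uniformly, and $T_\infty(\tau_0)$ would be invertible, which is false. Hence, for every large $c_v$, the operator $T_{c_v}(\tau)$ has a nontrivial kernel at some point of the disc. \qed

\begin{thebibliography}{99}

\bibitem{ALL} N.~B. Anderson, A.~M. Lindgren and G.~D. Lyng, \emph{Computing the refined stability condition}, arXiv:1207.4101.

\bibitem{BFZ} B. Barker, H. Freist\"uhler and K. Zumbrun, \emph{Convex entropy, Hopf bifurcation, and viscous and inviscid shock stability}, Arch. Ration. Mech. Anal. \textbf{217} (2015).

\bibitem{BM} J.~W. Bates and D.~C. Montgomery, \emph{The D'yakov--Kontorovich instability of shock waves in real gases}, Phys. Rev. Lett. \textbf{84} (2000).

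\bibitem{BSZ} S. Benzoni-Gavage, D. Serre and K. Zumbrun, \emph{Transition to instability of planar viscous shock fronts: the refined stability condition}, Z. Anal. Anwend. \textbf{27} (2008).

\bibitem{Dy} S.~P. D'yakov, \emph{On the stability of shock waves}, Zh. Eksp. Teor. Fiz. \textbf{27} (1954).

\bibitem{FJN} E. Feireisl, B.~J. Jin and A. Novotn\'y, \emph{Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system}, J. Math. Fluid Mech. \textbf{14} (2012).

\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000).

\bibitem{HH} L. He and F. Huang, \emph{Nonlinear stability of large amplitude viscous shock wave for general viscous gas}, J. Differential Equations \textbf{269} (2020).

\bibitem{HX} F. Huang and L. Xu, \emph{Nonlinear stability of planar shock waves for the Navier--Stokes--Fourier equations in $\bbr^3$}, arXiv:2611.11383.

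\bibitem{HLZ} J. Humpherys, G. Lyng and K. Zumbrun, \emph{Multidimensional stability of large-amplitude Navier--Stokes shocks}, Arch. Ration. Mech. Anal. \textbf{226} (2017).

\bibitem{KKL} M.-J. Kang, H. Kim and H. Lee, \emph{Asymptotic stability of viscous shock for the outflow problem of 3D Navier--Stokes system}, arXiv:2609.07071.

\bibitem{Ko} V.~M. Kontorovich, \emph{Concerning the stability of shock waves}, Zh. Eksp. Teor. Fiz. \textbf{33} (1957).

\bibitem{KICS} A.~G. Kulikovskii, A.~T. Il'ichev, A.~P. Chugainova and V.~A. Shargatov, \emph{On the structure stability of a neutrally stable shock wave in a gas and on spontaneous emission of perturbations}, Zh. Eksp. Teor. Fiz. \textbf{158} (2020), 544--560.

\bibitem{LLLY} C. Li, M. Li, Y. Li and M. Yang, \emph{Nonlinear stability of planar viscous shocks for the compressible Navier--Stokes equations in the whole space}, arXiv:2612.33893.

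\bibitem{Li} M.~J. Lighthill, \emph{On sound generated aerodynamically. I. General theory}, Proc. Roy. Soc. London Ser. A \textbf{211} (1952).

\bibitem{Ma} A. Majda, \emph{The stability of multidimensional shock fronts}, Mem. Amer. Math. Soc., no. 275 (1983).

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. \textbf{2} (1985).

\bibitem{Pa} K.~J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations \textbf{55} (1984).

\bibitem{VY} A. Vasseur and L. Yao, \emph{Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient}, Commun. Math. Sci. \textbf{14} (2016).

\bibitem{WW} T. Wang and Y. Wang, \emph{Nonlinear stability of planar viscous shock wave to three-dimensional compressible Navier--Stokes equations}, J. Eur. Math. Soc. \textbf{28} (2026), 505--557.

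\bibitem{Zu} K. Zumbrun, \emph{The refined inviscid stability condition and cellular instability of viscous shock waves}, Phys. D \textbf{239} (2010).

\bibitem{ZS} K. Zumbrun and D. Serre, \emph{Viscous and inviscid stability of multidimensional planar shock fronts}, Indiana Univ. Math. J. \textbf{48} (1999).

\end{thebibliography}

\end{document}
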